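\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Es{\mathbf E}
\def\1{\mathbf 1}
\def\M{\mathcal M}
\def\I{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The limit law of output probabilities in Fermion Sampling and applications to correlated inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The output probabilities of Fermion Sampling are shown to satisfy asymptotically sharp moment inequalities, valid for every pure input with diverging one-body defect. When the second moment is asymptotically minimal, a rescaled probability behaves as the product of an exponential variable and an independent lognormal variable. This proves the lognormal Mellin conjecture of Cao, Tang and Eisert. The same law is obtained for clustering inputs with extensive defect, which gives a criterion for Porter--Thomas statistics beyond product states.
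\end{abstract}

\section{Introduction}

Fermion Sampling is a proposal for quantum computational advantage in which $n$ fermions cross a random interferometer with $d$ modes and their positions are recorded. It was introduced in~\cite{ODMZ}. If the input is a Slater determinant, the output is a determinantal point process and can be sampled classically~\cite{TD}. Its probabilities are then products of Beta variables and are asymptotically lognormal~\cite{Lami}. For other inputs they are believed to be hard to compute, and their distribution enters the arguments for hardness of sampling. The reference distribution is the exponential, or Porter--Thomas, law.

This paper is concerned with the law of an output probability $X$, rescaled to have mean one, under a Haar distributed interferometer. The second moment of $X$ was bounded in~\cite{ODMZ} for a particular input, and for circuits of logarithmic depth in~\cite{MK}. The most precise results known to us are due to Cao, Tang and Eisert~\cite{CTE}. They work at half filling and use the one-body defect $\nu$ of the input and its density $\gamma\in[0,1]$, both recalled in Section~\ref{sec:fs}. For products of four-mode blocks with $\nu\to\infty$, they show that each integer moment of $X$ is asymptotic to that of $\mathcal E L_\gamma$, where $\mathcal E$ is exponential and $L_\gamma$ is an independent lognormal variable. This identifies the limit only when $\gamma\to1$, since the moment problem is otherwise indeterminate. They conjecture (Conjecture~S7 of~\cite{CTE}) that for all such products
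\begin{equation}\label{eq:conj}
\E X^r=(1+o(1))\,\Gamma(1+r)\,\gamma^{r(1-r)/2},\qquad 0<r<1 .
\end{equation}
They treat exactly the case of maximally entangled blocks padded with Slater blocks, and they prove for every pure input an upper bound of this order with an unspecified constant. They also ask for conditions on many-body correlations which ensure Porter--Thomas statistics.

We prove that the right-hand side of \eqref{eq:conj} is an upper bound for every pure input with $\nu\to\infty$, at any filling, and that $\E X^2\ge(2-o(1))/\gamma$. Our main result is that asymptotic equality in this last bound forces \eqref{eq:conj} and convergence in law. In Section~\ref{sec:appli} we check this equality for products of blocks, which settles the conjecture, and for clustering states with extensive defect, which answers the question on correlated inputs. All results concern number-conserving interferometers and the law of $X$ over the choice of the interferometer.

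The proof compares $X$ with a mixture of Gram determinants built from the occupation numbers of the input. Identifying a lognormal limit by matching second moments is the principle of small subgraph conditioning~\cite{Janson}. The mixture is analysed by revealing the columns of a Gaussian matrix one at a time, as is done for log-determinants in~\cite{HLN}, and it resembles the total mass of a multiplicative chaos~\cite{Kahane}. When $\nu=o(n)$, second and fractional moments are governed by different events. We overcome this with a weight that is diagonalized by a branching rule.

Section~\ref{sec:prel} introduces the model and the mixtures. The two main theorems are in Section~\ref{sec:main} and their applications in Section~\ref{sec:appli}. Sections~\ref{sec:mix}, \ref{sec:weight} and~\ref{sec:clus} contain the technical proofs.

\section{Preliminaries}\label{sec:prel}

\subsection{Fermion Sampling}\label{sec:fs}

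An input is a unit vector $\psi=\sum_{|U|=n}\psi_Ue_U$ of $\Lambda^n\C^d$, where $U$ runs over subsets of $[d]=\{1,\dots,d\}$. Let $V$ be Haar distributed on $\mathrm U(d)$ and fix an outcome $\mathbf x\subset[d]$ of size $n$. Its rescaled probability is
\[
X=\binom dn\Big|\sum_U\psi_U\det V_{\mathbf x,U}\Big|^2 .
\]
We have $\E X=1$, and the law of $X$ depends neither on $\mathbf x$ nor on the orthonormal basis of $\C^d$.

Let $a_i$ be the annihilation operators. The one-body matrix $K=(\langle\psi,a_j^*a_i\psi\rangle)_{i,j}$ has eigenvalues $1\ge p_1\ge\dots\ge p_d\ge0$ with sum $n$. The defect and its density are
\[
\nu=\sum_ip_i(1-p_i),\qquad \gamma=\frac{\nu d}{n(d-n)} .
\]
Note that $\nu\le\min(n,d-n)$ and $\gamma\le1$. For $d=4N$ and $n=2N$ we recover the parameter $\gamma=\nu/N$ of~\cite{CTE}. Except in Sections~\ref{sec:appli} and~\ref{sec:clus} we use a basis in which $K$ is diagonal, so that $p_i=\sum_{U\ni i}|\psi_U|^2$.

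\emph{All limits are taken along a sequence of inputs with $\nu\to\infty$.} No relation between $n$ and $d$ is assumed. We write $\binom s2=s(s-1)/2$ for real $s$. We denote by $\mathcal E$ a standard exponential variable and by $L_\gamma$ an independent variable such that $\log L_\gamma$ is normal with mean $-v/2$ and variance $v=\log(1/\gamma)$. Thus $\E(\mathcal EL_\gamma)^r=\Gamma(1+r)\gamma^{r(1-r)/2}$.

\subsection{Gaussian matrices and Gram determinants}

Put $m=n-1$ and let $G$ be an $m\times d$ matrix of independent standard complex Gaussian variables, with columns $g_1,\dots,g_d$. For $S\subset[d]$ with $|S|\le m$, let $m_S=m-|S|$ and
\[
H_S=\frac{\det(G_S^*G_S)}{m(m-1)\cdots(m_S+1)} .
\]
If $m_S\ge1$, let $\pi_S$ be the orthogonal projection onto $\{g_i:i\in S\}^\perp$, divided by its rank $m_S$. Then $H_{S\cup\{j\}}=H_S\,g_j^*\pi_Sg_j$ for $j\notin S$. This gives the Bartlett decomposition $H_S=\prod_{l=m_S+1}^m\zeta_l$, where the $\zeta_l$ are independent and $l\zeta_l$ is Gamma distributed with shape $l$. Since $\E\zeta_l^t=\Gamma(l+t)/(l^t\Gamma(l))$, we have, for bounded $t$ and large $a\le b$,
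\begin{equation}\label{eq:gamma}
\E\prod_{l=a+1}^b\zeta_l^t=(1+O(1/a))\,(b/a)^{\binom t2}.
\end{equation}
Integrating first the columns in $S\setminus T$, we also get, for $t>-m_T-1$,
\begin{equation}\label{eq:two}
\E[H_T^tH_S]=\E H_T^t\prod_{l=m_{S\cap T}+1}^m\Big(1+\frac tl\Big).
\end{equation}
In particular $\E[H_TH_S]=(m+1)/(m_{S\cap T}+1)$. For bounded $t$ and large $m_T$, the product in \eqref{eq:two} is of order $(m/m_{S\cap T})^t$.

Let $\omega=\sum_{|S|=m}\overline{\det G_S}\,e_S$. For a positive operator $\rho$ on $\Lambda^m\C^d$, set $W_\rho=\langle\omega,\rho\,\omega\rangle/m!$. To the input we associate
\[
\rho=\frac1n\sum_i|a_i\psi\rangle\langle a_i\psi|,\qquad W=W_\rho .
\]
The diagonal $(\rho_{SS})$ is the law of a random set $S$, obtained by drawing $U$ with probability $|\psi_U|^2$ and deleting a uniform element. We write $\Es$ for averages over random sets, which are always independent of $G$. If $\Phi(G)$ is unchanged when the columns of $G$ are multiplied by phases, the off-diagonal terms average out and
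\begin{equation}\label{eq:diag}
\E[W_\rho\Phi]=\sum_S\rho_{SS}\,\E[H_S\Phi].
\end{equation}

\begin{lemma}\label{lem:red}
Uniformly in $r\in[0,2]$,
\[
\E X^r=(1+o(1))\,\Gamma(1+r)\Big(\frac{d-n}d\Big)^{\binom r2}\E W^r .
\]
\end{lemma}

\begin{proof}
Append a Gaussian row to $G$ to form an $n\times d$ matrix $\widehat G$, and let $F_\psi=\sum_U\psi_U\det\widehat G_U$. Expanding along the last row shows that, in law,
\begin{equation}\label{eq:exp}
|F_\psi|^2/n!=\mathcal E\,W,\qquad \mathcal E\text{ independent of }W .
\end{equation}
On the other hand $\widehat G=(\widehat G\widehat G^*)^{1/2}V'$, where $V'$ consists of $n$ rows of a Haar unitary matrix independent of $\widehat G\widehat G^*$. Hence $|F_\psi|^2/n!$ also has the law of $X\prod_{l=d-n+1}^d\zeta_l$, with independent factors. We conclude by \eqref{eq:gamma}, as $d-n\ge\nu$.
\end{proof}

Since $(m/\nu)(d-n)/d\sim1/\gamma$, our task is to compare $\E W^r$ with $(m/\nu)^{\binom r2}$.

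\subsection{Mixtures of Gram determinants}

\begin{definition}
Let $k\in\mathbb N$. A profile is a vector $p\in[0,1]^d$ with $\sum_ip_i\le m-2k$. Select each $i\in[d]$ independently with probability $p_i$, and let $S^p$ consist of the first $m-k$ selected indices, or of all of them if there are fewer. The mixture with profile $p$ is $Z_p=\Es H_{S^p}$.
\end{definition}

If $p=\1_O$ is an indicator, then $Z_p=H_O$. The next proposition says that the variables $\log Z_p$ behave like a Gaussian family with covariance $\log(m/(m-\langle p,p'\rangle))$. It is proved in Section~\ref{sec:mix}.

\begin{proposition}\label{prop:mix}
Let $p^1,p^2$ be profiles, $s_1,s_2\in[-2,2]$ and $s_0\in\{0,1\}$. Let $A\subset[d]$ with $|A|\le m$, and put $p^0=\1_A$; the index $0$ is omitted if $s_0=0$. Assume that $\tau_{\alpha\beta}:=m-\langle p^\alpha,p^\beta\rangle\le\ell k$ for all $\alpha,\beta$. If $k$ exceeds an absolute constant, then
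\[
\E\big[H_A^{s_0}Z_{p^1}^{s_1}Z_{p^2}^{s_2}\big]
=\big(1+O(\ell^Ck^{-1/4})\big)\prod_{\alpha=1,2}\Big(\frac m{\tau_{\alpha\alpha}}\Big)^{\binom{s_\alpha}2}\prod_{\alpha<\beta}\Big(\frac m{\tau_{\alpha\beta}}\Big)^{s_\alpha s_\beta},
\]
where $C$ and the implied constant are absolute.
\end{proposition}

\section{Main results}\label{sec:main}

Throughout this section $k=\lfloor\nu/\log\nu\rfloor$. Let $p'$ be the profile obtained from the occupation numbers $(p_i)$ by removing a mass $2k+1$ from the last coordinates, and let $Z=Z_{p'}$. We shall apply Proposition~\ref{prop:mix} with $\ell$ at most a power of $\log\nu$, so that its error is $o(1)$. As $m-\langle p',p'\rangle=\nu+O(k)$, it gives
\begin{equation}\label{eq:Z}
\E Z^s\sim(m/\nu)^{\binom s2}\qquad\text{uniformly in }s\in[-2,2].
\end{equation}
For $|S|=m$, put $\Delta_S=m-\sum_{i\in S}p'_i\ge2k$. Under the law $(\rho_{SS})$, an index $i$ belongs to $S$ with probability $(1-1/n)p_i$, so $\Es\Delta_S\sim\nu$. The number of indices selected for $T=S^{p'}$ has variance $O(\nu)$ and mean below $m-k$, so on average $O(\sqrt\nu)$ of them are discarded. Therefore, uniformly in $S$,
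\begin{equation}\label{eq:overlap}
\Es_T\,m_{S\cap T}=\Delta_S+O(\sqrt\nu)\sim\Delta_S .
\end{equation}

We begin with the inequalities that hold for all inputs.

\begin{theorem}\label{thm:ineq}
For every sequence of inputs with $\nu\to\infty$ and every $r\in(0,1)$,
\[
\E X^2\ge\frac{2-o(1)}\gamma,\qquad \E X^r\le(1+o(1))\,\Gamma(1+r)\,\gamma^{r(1-r)/2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:diag}, \eqref{eq:two}, \eqref{eq:overlap} and Jensen's inequality,
\begin{equation}\label{eq:cross}
\E[WZ]\ge(1-o(1))\,\Es\frac m{\Delta_S}\ge(1-o(1))\frac m\nu .
\end{equation}
With \eqref{eq:Z} and the Cauchy--Schwarz inequality this yields $\E W^2\ge(1-o(1))m/\nu$. The first claim follows from Lemma~\ref{lem:red}.

For the second claim, H\"older's inequality gives $\E W^r\le\E[WZ^{r-1}]^r(\E Z^r)^{1-r}$. By \eqref{eq:diag} and \eqref{eq:Z}, it is enough to show that
\begin{equation}\label{eq:goal}
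\Es\,\E[H_SZ^{r-1}]\le(1+o(1))(m/\nu)^{\binom r2}.
\end{equation}
Let $\lambda=(\log\nu)^{2/r}$. If $\Delta_S\le\lambda\nu$, Proposition~\ref{prop:mix} with $A=S$ gives
\[
\E[H_SZ^{r-1}]\sim(m/\nu)^{\binom r2}(\Delta_S/\nu)^{1-r}.
\]
By concavity, these sets contribute at most the right-hand side of \eqref{eq:goal}. For the other sets we use $Z^{r-1}\le\Es_TH_T^{r-1}$. By \eqref{eq:gamma}, \eqref{eq:two} and \eqref{eq:overlap}, and since $0\le\binom{r-1}2\le1$,
\[
\E[H_SZ^{r-1}]\lesssim(m/k)^{\binom{r-1}2}(\Delta_S/m)^{1-r}\lesssim\log\nu\;(m/\nu)^{\binom r2}(\Delta_S/\nu)^{1-r}.
\]
Their contribution is negligible, because $\Es[(\Delta_S/\nu)^{1-r};\Delta_S>\lambda\nu]\lesssim\lambda^{-r}=(\log\nu)^{-2}$.
\end{proof}

We now turn to the inputs that saturate the first inequality.

\medskip
\noindent\textbf{Condition $\M$.} A sequence of inputs satisfies condition $\M$ if $\nu\to\infty$ and $\gamma\,\E X^2\to2$.
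\medskip

Under this condition, $W$ and $Z$ are close in $L^2$. This is not enough when $\nu=o(n)$, since $\E W^2$ then diverges while $\E W^r$ tends to zero for $0<r<1$. The following lemma, proved in Section~\ref{sec:weight}, lets us move from the exponent $2$ to the exponent $r$.

\begin{lemma}\label{lem:weight}
Let $O\subset[d]$ with $|O|=m-h$ and $h$ large, and let $s\in[-2,0]$. Let $\rho'$ be a positive operator supported on the span of the vectors $e_S$ with $m_{S\cap O}\le\bar u$. Then
\[
\E[H_O^sW_{\rho'}^2]\le(1+O(1/h))\,(m/\bar u)^{2s}\;\E H_O^s\;\E W_{\rho'}^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Under condition $\M$ we have, uniformly in $r\in[0,1]$,
\begin{equation}\label{eq:mellin}
\E X^r=(1+o(1))\,\Gamma(1+r)\,\gamma^{r(1-r)/2}.
\end{equation}
Moreover $\sup_{t}\big|\P(X\le t)-\P(\mathcal EL_\gamma\le t)\big|\to0$.
\end{theorem}

\begin{proof}
\emph{Step 1: concentration of two statistics.} By Lemma~\ref{lem:red}, condition $\M$ means that $\E W^2\sim m/\nu$. Together with \eqref{eq:Z} and \eqref{eq:cross}, this gives
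\begin{equation}\label{eq:L2}
\E(W-Z)^2=o(m/\nu)
\end{equation}
and $\Es[\nu/\Delta_S]\to1$. If positive variables $\xi$ satisfy $\Es\xi\to1$ and $\Es\xi^{-1}\to1$, then $\Es[(\xi-1)^2/\xi]\to0$, so $\xi\to1$ in $L^1$. Hence $\Delta_S/\nu\to1$ in $L^1$.

Let $h=\lfloor\nu/2\rfloor$, $O=\{1,\dots,m-h\}$ and $u=m-\sum_{i\in O}p_i$. The number $\delta=\sum_{i\le n}(1-p_i)=\sum_{i>n}p_i$ satisfies $\nu\ge p_n\delta+(1-p_n)\delta=\delta$, so $h\le u\le h+\nu$. For large $\nu$, the vector $\1_O$ is a profile and $p'=p$ on $O$. Proposition~\ref{prop:mix} gives $\E[ZH_O]\sim m/u$. Since $\E H_O^2\asymp m/\nu$, we deduce from \eqref{eq:L2} that $\E[WH_O]\sim m/u$. Writing $u_S=m-|S\cap O|$, this reads
\[
\Es\frac{m+1}{u_S+1}\sim\frac mu .
\]
As $\Es u_S=u+O(1)$, we get $u_S/u\to1$ in $L^1$. The same holds for $u_U=m-|U\cap O|$, with $U$ drawn from $|\psi_U|^2$, since $|u_U-u_S|\le1$.

\emph{Step 2: truncation of the input.} Choose $w=o(\nu)$ such that $\Es|u_U-u|=o(w)$, and define
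\[
\psi'_U=\Big(1-\frac{|u_U-u|}w\Big)_+\psi_U,\qquad\psi''=\psi-\psi'.
\]
Let $\rho',W'$ and $\rho'',W''$ be built from $\psi'$ and $\psi''$ as $\rho,W$ are built from $\psi$. Then $\rho'_{SS}$ and $\rho''_{SS}$ are at most $\rho_{SS}$, $\tr\rho'\to1$ and $\tr\rho''\to0$.

The triangle function is a characteristic function. Thus $\psi'$ is an average over $\theta$ of the vectors with coordinates $e^{\mathrm i\theta(u_U-u)}\psi_U$. Up to a global phase, this modification of $\psi$ amounts to multiplying the columns of $\widehat G$ in $O$ by $e^{-\mathrm i\theta}$, which preserves their law. By Minkowski's inequality $\E|F_{\psi'}|^4\le\E|F_\psi|^4$, and \eqref{eq:exp} gives $\E W'^2\le\E W^2$.

\emph{Step 3: a weighted second moment.} Let $r\in[0,1]$, $s=r-2$ and
\[
\Theta=(m/h)^{\binom s2}(m/u)^{2s}(m/\nu).
\]
All the estimates below are uniform in $r$. Since $\binom s2+2s+1=\binom r2$, we have $\Theta\asymp\E H_O^r\asymp(m/\nu)^{\binom r2}$.

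Lemma~\ref{lem:weight} with $\bar u=u+w+1$ gives $\E[H_O^sW'^2]\le(1+o(1))\Theta$. Proposition~\ref{prop:mix} gives $\E[H_O^sZ^2]\sim\Theta$. It also gives, when $u_S\sim u$ and $\Delta_S\sim\nu$,
\[
\E[H_SH_O^sZ]\sim(m/h)^{\binom s2}(m/u)^s(m/u_S)^s(m/\Delta_S)\sim\Theta .
\]
By Step~1 these sets have $\rho'$-mass $1-o(1)$, so \eqref{eq:diag} yields $\E[H_O^sW'Z]\ge(1-o(1))\Theta$. Altogether,
\begin{equation}\label{eq:wL2}
\E[H_O^{r-2}(W'-Z)^2]=o(\E H_O^r).
\end{equation}

\emph{Step 4: fractional moments.} Let $\E_r$ be the expectation under the probability $\P_r$ with density $H_O^r/\E H_O^r$. Let $y,y',y'',z$ be the quotients of $W,W',W'',Z$ by $H_O$. Then \eqref{eq:wL2} says that $\E_r(y'-z)^2\to0$, and Proposition~\ref{prop:mix} shows that $\E_rz$ and $\E_rz^{-1}$ are bounded. By \eqref{eq:diag} and \eqref{eq:two},
\[
\E_ry''\lesssim\sum_S\rho''_{SS}(u_S/\nu)^{1-r}\le\sum_S\rho''_{SS}(1+u_S/\nu)\to0,
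\]
because $u_S/\nu$ is uniformly integrable by Step~1. Now $\sqrt W$ is a seminorm of $\psi$, so $|y-y'|\le y''+2\sqrt{y'y''}$. It follows that $\E_r|y-z|\to0$.

Fix $\varepsilon\in(0,1)$. On $\{z\ge\varepsilon\}$ we have $|y^r-z^r|\le|y-z|/\varepsilon$. On $\{z<\varepsilon\}$ we have $|y^r-z^r|\le4+|y-z|$, and $\P_r(z<\varepsilon)=O(\varepsilon)$. Hence $\E_r|y^r-z^r|\to0$, that is, $\E|W^r-Z^r|=o(\E H_O^r)$. With \eqref{eq:Z} and Lemma~\ref{lem:red}, this proves \eqref{eq:mellin}.

\emph{Step 5: convergence in law.} We use the following fact~\cite{MRS}: if moment generating functions converge on an open interval of $(0,\infty)$ to that of a probability law, then the laws converge. Passing to a subsequence, we may assume that $\gamma\to\bar\gamma$. If $\bar\gamma>0$, then \eqref{eq:mellin} shows that $\log X$ converges in law to $\log(\mathcal EL_{\bar\gamma})$. If $\bar\gamma=0$, take $r=t/\sqrt v$ in \eqref{eq:mellin}, with $t>0$ fixed. This shows that $(\log X+v/2)/\sqrt v$ converges to a standard normal variable. In both cases $\mathcal EL_\gamma$ has the same limit as $X$. The limit laws are continuous, so the distribution functions converge uniformly.
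\end{proof}

\section{Applications}\label{sec:appli}

Condition $\M$ can be checked with the two-copy formula of~\cite{ODMZ,CTE}, which we recall for a general filling. Let $\Psi=\psi\otimes\psi$, viewed in the Fock space over $\C^d\otimes\C^2$. The group $\mathrm{SU}(2)$ acts on the copy index, with generators $J_\alpha=\sum_iJ_\alpha^i$, $\alpha\in\{x,y,z\}$, where $J^i_\alpha$ involves only the two copies of mode $i$. We have $J_z\Psi=0$, $\langle J_y\rangle=0$ and $\langle J_x^2\rangle=\langle J_y^2\rangle=\nu/2$ in the state $\Psi$.

By skew Howe duality~\cite{Howe}, the $\mathrm{SU}(2)$-invariant vectors with $2n$ particles form an irreducible $\mathrm U(d)$-module. It contains $e_{\mathbf x}\otimes e_{\mathbf x}$ and has dimension $\binom dn\binom{d+1}n/(n+1)$. Schur's lemma and integration in Euler angles then give
\[
\E X^2=\frac{(n+1)(d-n+1)}{d+1}\int_0^1f(t)\,dt,\qquad f\big(\sin^2(\varphi/2)\big)=\langle\Psi,e^{\mathrm i\varphi J_y}\Psi\rangle .
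\]
The rotation of angle $\pi$ fixes $\Psi$, so $f(t)=f(1-t)$. By dominated convergence, condition $\M$ holds as soon as $\nu\to\infty$ and
\begin{equation}\label{eq:crit}
f(x/\nu)\to e^{-x}\ \ (x>0),\qquad |f(t)|\lesssim(1+\nu t)^{-2}\ \ (0\le t\le1/2).
\end{equation}

\subsection{Products of blocks}

\begin{corollary}\label{cor:blocks}
Fix $b\in\mathbb N$. Assume that $\psi$ is a product of states living on disjoint sets of modes, each with a definite number of particles at most $b$, and that $\nu\to\infty$. Then the conclusions of Theorem~\ref{thm:main} hold. In particular, Conjecture~S7 of~\cite{CTE} is true.
\end{corollary}

\begin{proof}
At half filling and for blocks of bounded size, condition $\M$ is Theorem~1 of~\cite{CTE}. The general case is similar. We have $\nu=\sum_i\nu_i$ and $f=\prod_if_i$, the index $i$ running over blocks. Two copies of a block have spin $j\le b$ with some probabilities $\varpi_{ij}$, and
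\[
f_i(t)=\sum_j\varpi_{ij}P_j(1-2t),\qquad\sum_j\varpi_{ij}\,j(j+1)=\nu_i,
\]
where $P_j$ is the Legendre polynomial. For $1\le j\le b$ and $t\le1/2$, we have $P_j(1-2t)=1-j(j+1)t+O_b(t^2)$ and $|P_j(1-2t)|\le1-c_bt$ with $c_b>0$. Thus $f_i(t)=1-\nu_it+O_b(\nu_it^2)$ and $|f_i(t)|\le e^{-c'_b\nu_it}$, which gives \eqref{eq:crit}.
\end{proof}

This also shows that both constants in Theorem~\ref{thm:ineq} are sharp.

\subsection{Clustering states}

The defect alone does not determine the law of $X$. For an equal superposition of two complementary Slater determinants, $\gamma=1$ and yet $X\to0$ in probability~\cite{CTE}. We show that decay of correlations excludes this behaviour. Let the modes carry a pseudo-distance whose balls of radius $R$ contain at most $C_0(1+R)^{D_0}$ modes.

\begin{definition}\label{def:clus}
A sequence of inputs is clustering if, for all $l,q\in\mathbb N$, there is a constant $C_{l,q}$ such that
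\[
|\langle BB'\rangle-\langle B\rangle\langle B'\rangle|\le C_{l,q}(1+R)^{-q}
\]
whenever $B$ and $B'$ are products of at most $l$ creation or annihilation operators, on sets of modes at distance at least $R$. All constants are the same along the sequence.
\end{definition}

Examples include unique, uniformly gapped ground states of number-conserving lattice Hamiltonians with bounded interactions of finite range~\cite{HK}. They also include the states reached in bounded time from an occupation basis state under such a Hamiltonian, gapped or not~\cite{NSY}. The next result is proved in Section~\ref{sec:clus}.

\begin{proposition}\label{prop:clus}
A clustering sequence of inputs with $d\to\infty$ and $\nu\ge cd$, for some $c>0$, satisfies condition $\M$. Consequently, the conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\subsection{Porter--Thomas statistics, anticoncentration and entropy}

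\begin{corollary}
Consider a sequence of inputs with $\nu\to\infty$.
\begin{enumerate}
\item[(i)] If $X$ converges in law to $\mathcal E$, then $\gamma\to1$. The converse holds under condition $\M$, and so for the inputs of Corollary~\ref{cor:blocks} and Proposition~\ref{prop:clus}.
\item[(ii)] Assume condition $\M$ and $\gamma\to\bar\gamma>0$. Then $\limsup\P(X\le\varepsilon)\le\varepsilon/\bar\gamma$ for all $\varepsilon>0$. The expected Shannon entropy of the output distribution is
\[
\log\binom dn-\Gamma'(2)-\frac12\log\frac1{\bar\gamma}+o(1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\E X=1$, convergence to $\mathcal E$ implies $\E X^{1/2}\to\Gamma(3/2)$, and Theorem~\ref{thm:ineq} forces $\gamma\to1$. The converse follows from Theorem~\ref{thm:main}. For (ii), note that $\P(\mathcal EL_{\bar\gamma}\le\varepsilon)\le\varepsilon\,\E L_{\bar\gamma}^{-1}=\varepsilon/\bar\gamma$. The expected entropy equals $\log\binom dn-\E[X\log X]$, and we may pass to the limit because $\E X^2$ is bounded.
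\end{proof}

\section{Proof of Proposition~\ref{prop:mix}}\label{sec:mix}

We reveal the columns of $G$ in order. At time $j$, all sets and profiles are restricted to $[j]$, and we write $Z_\alpha(j)$ and $\tau_{\alpha\beta}(j)$ for the corresponding quantities, with $Z_0(j)=H_{A\cap[j]}$. The argument $j$ is dropped when there is no ambiguity. The absolute constant $C$ may change from line to line. Put
\[
\sigma=s_0+s_1+s_2,\qquad\kappa_\alpha=m-\sum_{i\le j}p_i^\alpha,\qquad\kappa=\kappa_1 .
\]
We have
\begin{equation}\label{eq:close}
0\le\tau_{\alpha\beta}(j)-\kappa_\alpha=\sum_{i\le j}p_i^\alpha(1-p_i^\beta)\le\tau_{\alpha\beta}(d)\le\ell k .
\end{equation}
Apart from $\kappa_0=\tau_{00}$, all the numbers $\kappa_\alpha$ and $\tau_{\alpha\beta}$ are at least $2k$. By \eqref{eq:close} they are within a factor $O(\ell)$ of $\kappa$. Also $\kappa_0+k\lesssim\ell\kappa$.

\subsection{Estimates at a fixed time}

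Let $S_1,\dots,S_L$, with $L$ bounded, be independent random sets, each distributed as $S^{p^1}\cap[j]$ or $S^{p^2}\cap[j]$. Let $I$ be their intersection, further intersected with $A$ if $s_0=1$, and put
\[
R=\frac{m_I}\kappa+\sum_l\frac\kappa{m_{S_l}}\ge1 .
\]
Let $B_l\supset S_l$ be the set of all indices selected up to time $j$. Let $\Omega$ be the event that $|B_l|\ge m-\kappa_\alpha/2$ for some $l$, where $p^\alpha$ is the profile of $S_l$. Outside $\Omega$ we have $S_l=B_l$ and $m_{S_l}>\kappa_\alpha/2\ge k$ for all $l$.

\begin{lemma}\label{lem:sets}
For every $q\in\mathbb N$, $\Es\1_\Omega\lesssim_q(\ell^2/\kappa)^q$ and $\Es R^q\lesssim_q\ell^{2q}$.
\end{lemma}

\begin{proof}
The variable $|B_l|$ is a sum of independent indicators with mean $m-\kappa_\alpha$. Its variance is at most $\ell k$ by \eqref{eq:close}. By Rosenthal's inequality, its central moment of order $2q$ is $O_q((\ell k)^q)$, and Markov's inequality gives the first bound. Using $m_{S_l}\ge1$ on $\Omega$, we get $\Es(\kappa/m_{S_l})^q\lesssim_q\ell^{2q}$. Finally,
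\[
m_I\le(m-|B_1|)+s_0|B_1\setminus A|+\sum_l|B_1\setminus B_l|+\sum_l|B_l\setminus S_l| .
\]
The terms $|B_1\setminus A|$ and $|B_1\setminus B_l|$ are sums of independent indicators with mean at most $\ell k$. The term $|B_l\setminus S_l|$ is at most the deviation of $|B_l|$ from its mean. So each term has $L^q$ norm $O_q(\ell\kappa)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Fix the sets $S_l$ and bounded real numbers $t_l$ with $s_0+\sum_lt_l=\sigma$. Let $T$ be one of the $S_l$. Let $S$ be one of the $S_l$, or $A$ if $s_0=1$, with $m_S\ge1$. Put $\Xi=|\tr(\pi_S\pi_T)-1/m_{S\cap T}|$. Then, for $\epsilon\in\{0,1\}$,
\[
\E\Big[\Xi^\epsilon H_A^{s_0}\prod_lH_{S_l}^{t_l}\Big]\lesssim R^C\kappa^{-3\epsilon/2}\,\Upsilon,\qquad\text{where }\Upsilon=\kappa^{1/4}(m/\kappa)^{\binom\sigma2}.
\]
\end{lemma}

\begin{proof}
Condition on the columns in $I$ and factor out $H_I^\sigma$, whose mean is $\lesssim R^C(m/\kappa)^{\binom\sigma2}$ by \eqref{eq:gamma}. Conditionally, $H_{S_l}/H_I$ is the product of the $\zeta_i$ with $m_{S_l}<i\le m_I$. All its moments of bounded order, positive or negative, are therefore $\lesssim R^C$. In the same way, if $s_0=1$,
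\[
\|H_A/H_I\|_{3/2}\le\Big\|\prod_{i\le m_I}\zeta_i\Big\|_{3/2}\lesssim m_I^{1/4}\le(R\kappa)^{1/4}.
\]

Next, condition on all the columns in $S$. Then $m_T\pi_T$ is a uniformly distributed projection of rank $m_T$ in the space $\{g_i:i\in S\cap T\}^\perp$, which has dimension $m_{S\cap T}$ and contains the range of $\pi_S$. For a unit vector $e$ of this space, $m_T\,e^*\pi_Te$ is a Beta variable with mean $m_T/m_{S\cap T}$. Its $L^6$ distance to the mean is $O(\sqrt{m_T}/m_{S\cap T})$. Since $\pi_S$ is an average of matrices $ee^*$, we obtain
\[
\|\Xi\|_6\lesssim m_T^{-3/2}\le(R/\kappa)^{3/2}.
\]
We conclude by H\"older's inequality, with exponent $3/2$ for $H_A/H_I$, $6$ for $\Xi$, and $6L$ for each remaining factor.
\end{proof}

These lemmas apply to real powers of the mixtures. Indeed, for $\alpha=1,2$, Jensen's inequality gives $Z_\alpha^t\le\Es H_S^t$ if $t\notin(0,1)$, and $Z_\alpha^t\le\Es[H_SH_{S'}^{t-1}]$ if $t\in(0,1)$. Here $S,S'$ are independent with profile $p^\alpha$. Both bounds preserve the sum of the exponents. In particular,
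\begin{equation}\label{eq:apriori}
Q_j:=\prod_\alpha Z_\alpha(j)^{s_\alpha}\qquad\text{satisfies}\qquad\E Q_j\lesssim\ell^C\Upsilon .
\end{equation}

\subsection{The recursion}

Let $g=g_{j+1}$ and $q_\alpha=p^\alpha_{j+1}$, with $q_0=0$ if $s_0=0$. For a set $S$ with profile $p^1$ or $p^2$, let $\chi_S=\1\{m_S>k\}$, and let $\chi_A=1$. Given the past, the index $j+1$ is added to $S$ with probability $q_\alpha\chi_S$. Therefore
\[
Z_\alpha(j+1)=Z_\alpha(j)(1+q_\alpha\xi_\alpha),\qquad\xi_\alpha=g^*M_\alpha g-\tr M_\alpha,\qquad M_\alpha=\frac{\Es[H_S\chi_S\pi_S]}{Z_\alpha(j)} .
\]
For $\alpha=0$ this is needed only when $q_0=1$, and then $M_0=\pi_A$ has rank $\kappa_0\ge1$.

Let $\E_j$ denote the expectation given the first $j$ columns. We have $\E_j\xi_\alpha=0$ and $\E_j[\xi_\alpha\xi_\beta]=\tr(M_\alpha M_\beta)$. The conditional $L^q$ norms of $\xi_\alpha$ are $O_q(\|M_\alpha\|_{\rm HS})$. For $\alpha=1,2$, the variable $1+q_\alpha\xi_\alpha$ is a convex combination of $1$ and of variables distributed as $\zeta_l$ with $l>k$. Its moments of bounded order, positive or negative, are thus bounded.

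Set $c_{\alpha\alpha}=\binom{s_\alpha}2$ and $c_{\alpha\beta}=s_\alpha s_\beta$ for $\alpha<\beta$. Then $c_{00}=0$ and $\sum c_{\alpha\beta}=\binom\sigma2$. Below, sums and products over $\alpha\le\beta$ omit the pair $(0,0)$. We expand the factors $\alpha=1,2$ to second order by Taylor's formula and multiply by $1+q_0\xi_0$. This gives
\begin{equation}\label{eq:step}
\E_j\frac{Q_{j+1}}{Q_j}=1+\sum_{\alpha\le\beta}c_{\alpha\beta}q_\alpha q_\beta\tr(M_\alpha M_\beta)+O\big(\eta^3+q_0\kappa_0^{-1/2}\eta^2\big),
\end{equation}
where $\eta=\sum_{\alpha=1,2}q_\alpha\|M_\alpha\|_{\rm HS}$. By convexity, $\|M_\alpha\|_{\rm HS}^a\le\Es[H_Sm_S^{-a/2}]/Z_\alpha$ for $a\ge1$. Lemmas~\ref{lem:sets} and~\ref{lem:gauss} then yield
\begin{equation}\label{eq:eta}
\E[Q_j\eta^a]\lesssim\ell^C(q_1+q_2)\,\kappa^{-a/2}\,\Upsilon,\qquad a=2,3 .
\end{equation}

We next replace $\tr(M_\alpha M_\beta)$ by $1/\tau_{\alpha\beta}$. With independent sets $S,T$ of profiles $p^\alpha,p^\beta$, we have
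\[
\Big|\tr(M_\alpha M_\beta)-\frac1{\tau_{\alpha\beta}}\Big|\le\frac{\Es[H_SH_T(\Xi+\Xi')]}{Z_\alpha Z_\beta},\qquad\Xi'=\Big|\frac{\chi_S\chi_T}{m_{S\cap T}}-\frac1{\tau_{\alpha\beta}}\Big| .
\]
The term $\Xi'$ does not depend on $G$ and is at most $1$. Outside $\Omega$ we have $\chi_S\chi_T=1$ and $m_{S\cap T}\gtrsim\kappa/\ell$, and $m_{S\cap T}$ coincides with a variable of mean $\tau_{\alpha\beta}$ and variance at most $2\ell k$, by \eqref{eq:close}. With Lemma~\ref{lem:sets}, it follows that $(\Es\,\Xi'^2)^{1/2}\lesssim\ell^C\kappa^{-3/2}$. Applying Lemma~\ref{lem:gauss} and then the Cauchy--Schwarz inequality over the sets, we obtain
\begin{equation}\label{eq:cov}
\E\Big[Q_j\Big|\tr(M_\alpha M_\beta)-\frac1{\tau_{\alpha\beta}}\Big|\Big]\lesssim\ell^C\kappa^{-3/2}\,\Upsilon .
\end{equation}

Finally, let $N_j=\prod_{\alpha\le\beta}(m/\tau_{\alpha\beta}(j))^{c_{\alpha\beta}}$. Then $N_j\gtrsim\ell^{-C}(m/\kappa)^{\binom\sigma2}$ and
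\[
\frac{N_{j+1}}{N_j}=1+\sum_{\alpha\le\beta}\frac{c_{\alpha\beta}q_\alpha q_\beta}{\tau_{\alpha\beta}}+O\big(\ell^2(q_1+q_2)\kappa^{-2}\big).
\]
Combining this with \eqref{eq:apriori}--\eqref{eq:cov} gives
\[
\Big|\frac{\E Q_{j+1}}{N_{j+1}}-\frac{\E Q_j}{N_j}\Big|\lesssim\ell^C\Big(q_1\kappa_1^{-5/4}+q_2\kappa_2^{-5/4}+q_0\,\kappa_0^{-1/2}(\kappa_0+k)^{-3/4}\Big).
\]
At each step $\kappa_\alpha$ decreases by $q_\alpha\le1$, and $\kappa_1,\kappa_2$ stay above $2k$. The sum of the right-hand side over $j$ is therefore at most a constant times
\[
\ell^C\Big(\int_k^\infty x^{-5/4}\,dx+\sum_{l\ge1}l^{-1/2}(l+k)^{-3/4}\Big)\lesssim\ell^Ck^{-1/4}.
\]
Since $Q_0=N_0=1$, the proposition is proved. \qed

\section{Proof of Lemma~\ref{lem:weight}}\label{sec:weight}

Consider the operator
\[
T_s=\frac1{m!^2}\,\E\big[H_O^s\,|\omega\otimes\omega\rangle\langle\omega\otimes\omega|\big]
\]
on $\Lambda^m\C^d\otimes\Lambda^m\C^d$. We have $\E[H_O^sW_{\rho'}^2]=\tr(T_s\,\rho'\otimes\rho')$. As $\omega$ is decomposable, $T_s$ is supported on the irreducible $\mathrm U(d)$-module $\I$ whose Young diagram has two columns of length $m$. By Schur's lemma, $T_0$ is a positive multiple of the projection onto $\I$.

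The weight $H_O$ is invariant under $\mathrm U(\C^O)\times\mathrm U(\C^{O^c})$, so $T_s$ commutes with this group. We use the branching rule for a rectangular diagram (see~\cite[I.5]{Mac}): its module restricts to the sum, without multiplicity, of the tensor products indexed by a subdiagram and its rotated complement. Thus $\I=\bigoplus\I_{a,b}$, where $h\le a\le b\le m$, the diagram for $O$ has columns of lengths $m-a$ and $m-b$, and the diagram for $O^c$ has columns of lengths $b$ and $a$. By Schur's lemma again, $T_s=c_{a,b}T_0$ on $\I_{a,b}$ for some number $c_{a,b}$.

To compute it, let $O_a$ consist of the first $m-a$ elements of $O$, and let $S_a$ be the union of $O_a$ and of the first $a$ elements of $O^c$. Then $e_{S_a}\otimes e_{S_b}$ is a highest weight vector of the type of $\I_{a,b}$, so its projection onto $\I$ lies in $\I_{a,b}$. Since $\E[H_{S_a}H_{S_b}]>0$, we get
\[
c_{a,b}=\frac{\E[H_O^sH_{S_a}H_{S_b}]}{\E[H_{S_a}H_{S_b}]} .
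\]
We integrate the columns outside $O$, starting from the last one. Those in $S_b\setminus S_a$ contribute a factor $1$. Each of the others contributes $\E[(g^*\pi g)(g^*\pi'g)]=1+\tr(\pi\pi')$, where $\pi$ and $\pi'$ have nested ranges because $O_b\subset O_a$. This factor is deterministic and cancels in the ratio. The Bartlett decomposition along $O_b\subset O_a\subset O$ now gives
\begin{align*}
c_{a,b}=\frac{\E[H_O^sH_{O_a}H_{O_b}]}{\E[H_{O_a}H_{O_b}]}
&=\E H_O^s\prod_{l=a+1}^m\Big(1+\frac sl\Big)\prod_{l=b+1}^m\Big(1+\frac s{l+1}\Big)\\
&=(1+O(1/h))\Big(\frac{m^2}{ab}\Big)^s\,\E H_O^s .
\end{align*}
The vectors of $\I_{a,b}$ have $2m-a-b$ particles in $O$. Hence $\rho'\otimes\rho'$ charges $\I_{a,b}$ only if $a+b\le2\bar u$, in which case $ab\le\bar u^2$. Since $s\le0$, we then have $(m^2/ab)^s\le(m/\bar u)^{2s}$. The components $\I_{a,b}$ contribute nonnegative terms to $\tr(T_0\,\rho'\otimes\rho')=\E W_{\rho'}^2$, and the lemma follows by summation. \qed

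\section{Proof of Proposition~\ref{prop:clus}}\label{sec:clus}

We check \eqref{eq:crit}. Note that $\nu\asymp d$.

\emph{Cumulants.} The state $\Psi$ satisfies the bound of Definition~\ref{def:clus} for even monomials in the two copies. Indeed, expectations factorize over the copies, and odd monomials in one copy have zero expectation.

Let $T=\sum_{i\le d}T_i$, where the $T_i$ are self-adjoint, even, uniformly bounded and supported within a fixed distance of $i$. We claim that each cumulant of $T$ in the state $\Psi$ is $O(d)$. This is the classical passage from clustering to summable cumulants, see~\cite{Bri,Mal}. The $l$-th cumulant is the sum of the joint cumulants of $T_{i_1},\dots,T_{i_l}$, all products being taken in this order. If $\{i_1,\dots,i_l\}$ has diameter $\delta$, it splits into two groups at distance at least $\delta/l$. For large $\delta$, operators from different groups commute and all their mixed moments factorize up to $O(\delta^{-q})$, for any $q$. Exact factorization would make the joint cumulant vanish, so it is $O((1+\delta)^{-q})$. This is summable over $i_2,\dots,i_l$ for large $q$, and the claim follows. It also holds, uniformly in $\varphi$, in the state $\Psi_\varphi=e^{\mathrm i\varphi J_y}\Psi$, since the rotation preserves supports and norms.

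\emph{Small angles.} Taking $T=J_y$, we see that $J_y/\sqrt\nu$ converges in law to a centered normal variable of variance $1/2$. As $t=x/\nu$ corresponds to $\varphi\sim2\sqrt{x/\nu}$, we obtain $f(x/\nu)\to e^{-x}$.

\emph{Large angles.} Let $Y_i=J_x^i+\mathrm iJ_z^i$. In the state $\Psi$ we have $\langle Y_i\rangle=0$ and $\sum_{i,j}\langle Y_iY_j\rangle=\langle J_x^2\rangle=\nu/2$. By clustering, and since $\nu\ge cd$, there is a fixed $R$ such that
\[
Q=\sum_{\dist(i,j)\le R}Y_iY_j\qquad\text{satisfies}\qquad|\langle Q\rangle|\ge\nu/4 .
\]
The rotation multiplies each $Y_i$ by the same phase $e^{\pm\mathrm i\varphi}$, so it multiplies $Q$ by $e^{\pm2\mathrm i\varphi}$. Hence one of the two self-adjoint operators $(Q+Q^*)/2$ and $(Q-Q^*)/2\mathrm i$, say $T$, has means in $\Psi$ and $\Psi_\varphi$ that differ by at least $(\nu/4)\sin\varphi$. By the cumulant bound, its eighth central moment is $O(d^4)$ in both states.

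Let $P$ be the spectral projection of $T$ onto the half-line that starts at the midpoint of the two means and contains the mean in $\Psi_\varphi$. By Markov's inequality,
\[
|\langle\Psi,\Psi_\varphi\rangle|\le\|P\Psi\|+\|(1-P)\Psi_\varphi\|\lesssim\frac{d^2}{(\nu\sin\varphi)^4}\lesssim(\nu\sin^2\varphi)^{-2}.
\]
For $t\le1/2$ we have $\sin^2\varphi=4t(1-t)\ge2t$. Together with $|f|\le1$, this gives the second part of \eqref{eq:crit}. \qed

\end{document}
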